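\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{Nonamenable factors of i.i.d.\ with cost $1$ come from subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every countable group, the nonamenable part of any cost $1$ subrelation of the Bernoulli shift is carried by subgroups of fixed price $1$. We also prove a sharp spectral version of this statement for subrelations whose cost merely tends to $1$. This gives a necessary and sufficient threshold condition for a Kazhdan group to have fixed price $1$.
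\end{abstract}

\section{Introduction}

The \emph{cost} of a free probability measure preserving action, introduced by Levitt \cite{Levitt} and developed by Gaboriau \cite{Gab}, is the infimal number of edges per point needed to connect its orbits. An infinite group has \emph{fixed price $1$} if all its free actions have cost $1$. Hutchcroft and Pete \cite{HP} proved that every infinite Kazhdan group has \emph{some} free action of cost $1$, and left open whether all of them do. A recent example \cite{OpenAI} shows that two free actions of a group can have different costs, so that fixed price $1$ has to be studied as a property in its own right. Sufficient conditions for it are given in \cite{Gab,FMW,Khezeli,BB,Slutsky}.

By theorems of Ab\'ert and Weiss \cite{AW} and Tucker-Drob \cite[Section 6]{TD}, a countably infinite group has fixed price $1$ exactly when its Bernoulli shift has cost $1$. We may therefore use the following probabilistic language. Let $\Gamma$ be a countably infinite group with identity $o$, and give its elements independent uniform labels $\omega=(\omega_x)_{x\in\Gamma}$. A random object is a \textbf{factor of i.i.d.}\ (FIID) if it is a measurable function of the labels that is equivariant under left translation. One uniform label encodes countably many, and when an FIID object is given we always allow further ones to use fresh independent labels along with the old ones.

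The \textbf{density} of an FIID set $L\subseteq\Gamma\times\Gamma$ of oriented edges is $\dens(L)=\E\,\#\{y:(o,y)\in L\}$. Orientations are ignored in questions of connectivity. Unless we say otherwise, an \textbf{FIID partition} is a partition of $\Gamma$ into \emph{infinite} classes; these are the aperiodic subrelations of the Bernoulli orbit relation. Its \textbf{cost} is
\[
\cost(P)=\inf\bigl\{\dens(L): L\text{ is FIID and its components are the classes of }P\bigr\}\geq 1 .
\]
Thus $\Gamma$ has fixed price $1$ if and only if the partition with a single class has cost $1$. We write $x\sim_P y$ when $x$ and $y$ lie in the same class. An FIID family of classes is \textbf{amenable} if, on their union, $P$ is an increasing limit of FIID partitions with finite classes. This agrees with the usual notion \cite{CFW}.

There are two evident sources of partitions of cost $1$: amenable partitions, and the cosets of a subgroup of fixed price $1$. The proof in \cite{HP} passes through a sequence of random partitions of no algebraic origin, which grow until they condense. One might hope to approach fixed price $1$ similarly, by way of larger and larger cheap FIID partitions. Our first theorem says that in every group, such a programme arrives at a subgroup as soon as it leaves the amenable world.

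\begin{thm}\label{thm:main}
Let $\Gamma$ be a countably infinite group and let $P$ be an FIID partition of cost $1$. Then there are a countable, possibly empty, $\Gamma$-set $I$ and an FIID colouring $\chi:\Gamma\to I\sqcup\{*\}$ such that
\begin{enumerate}
\item $\chi$ is constant on each class of $P$;
\item the stabilizer of every $i\in I$ is a nonamenable group of fixed price $1$;
\item the classes coloured $*$ form an amenable family.
\end{enumerate}
In particular, the Bernoulli shift of $\Gamma$ has a nonamenable aperiodic subrelation of cost $1$ if and only if $\Gamma$ has a nonamenable subgroup of fixed price $1$.
\end{thm}

Here equivariance means that $\chi_{g\omega}(gx)=g\chi_\omega(x)$, with $*$ fixed by $\Gamma$.

Constructions usually give cost $1+\varepsilon$ for a partition that depends on $\varepsilon$, and Theorem~\ref{thm:main} does not apply to these. Our second theorem does. Call a subgroup $H\leq\Gamma$ \textbf{cheap} (in $\Gamma$) if there are FIID partitions $P_n$ of $\Gamma$ with $\cost(P_n)\to1$ and $\P(o\sim_{P_n}h)\to 1$ for every $h\in H$. Infinite subgroups of fixed price $1$ are cheap. Throughout, $\mu$ is a symmetric, finitely supported probability measure on $\Gamma$. Let $\rho_H(\mu)$ be the norm of its Markov operator on $\ell^2(\Gamma/H)$, and let $\rho(\mu)=\rho_{\{o\}}(\mu)$ be the spectral radius, which is less than $1$ for some $\mu$ if and only if $\Gamma$ is nonamenable \cite{Kesten}. Put
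\[
\sigma(\mu)=\lim_{\varepsilon\downarrow0}\ \sup\Bigl\{\sum_{g}\mu(g)\,\P(o\sim_P g): P\text{ an FIID partition with }\cost(P)\leq1+\varepsilon\Bigr\}.
\]

\begin{thm}\label{thm:threshold}
If $\sigma(\mu)>\rho(\mu)$, then $\Gamma$ has a nonamenable cheap subgroup $H$ with $\rho_H(\mu)\geq\sigma(\mu)$.
\end{thm}

The bound is sharp on the exponential scale. Indeed, $\sigma(\mu^{*2k})\geq\mu^{*2k}(H)$ for every cheap $H$, including the trivial subgroup, and so the theorem applied to $\mu^{*2k}$ gives
\[
\lim_{k\to\infty}\sigma(\mu^{*2k})^{1/2k}=\sup\{\rho_H(\mu):H\text{ is cheap}\}.
\]
Let $\rho^*(\mu)$ be the supremum of $\rho_H(\mu)$ over all subgroups of infinite index.

\begin{corollary}\label{cor:kazhdan}
An infinite, finitely generated group with $\sigma(\mu)>\rho^*(\mu)$ has fixed price $1$. If $\Gamma$ is an infinite Kazhdan group and the support of $\mu$ generates $\Gamma$, then $\Gamma$ has fixed price $1$ if and only if $\sigma(\mu)>\rho^*(\mu)$.
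\end{corollary}

That a subrelation with sufficiently high connection probabilities has finite index on a set of positive measure is a known consequence of property (T) \cite{IKT}. The threshold obtained in that way involves all unitary representations. Corollary~\ref{cor:kazhdan} shows that for cheap factors of i.i.d.\ only the Schreier graphs matter, whether or not the group has property (T).

For some groups the threshold is the spectral radius itself. The next result covers nonamenable Tarski monsters, including those with property (T), and the free Burnside groups $B(m,n)$ with $m\geq2$ and odd $n\geq665$ \cite{Adian1,Adian2}. Donoso-Echenique and Silva \cite{DS} ask whether these Burnside groups and Kazhdan Tarski monsters have fixed price $1$.

\begin{corollary}\label{cor:monsters}
Let $\Gamma$ be finitely generated and nonamenable. Suppose either that every proper subgroup is amenable, or that $\Gamma$ has bounded exponent and every nontrivial element has finite centralizer. Then the following are equivalent.
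\begin{enumerate}
\item $\Gamma$ has fixed price $1$.
\item Some nonamenable FIID partition has cost $1$.
\item $\sigma(\mu)>\rho(\mu)$ for some $\mu$.
\end{enumerate}
\end{corollary}

These are structure theorems, and they fall short of answering the question of \cite{HP}: we do not decide whether Kazhdan groups, or the groups of Corollary~\ref{cor:monsters}, satisfy the conditions above.

The proofs enlarge a cheap partition until it is maximal and then show that resampling the labels cannot move it. The operations that preserve cheapness are Gaboriau's \cite{Gab}. Deforming the labels to an independent copy in small steps, and the use of the spectral gap of the fresh labels, are ideas of Popa \cite{Popa}, which Chifan and Ioana \cite{CI} applied to subrelations of Bernoulli shifts. Maximal objects that are rigid under such a deformation were studied by de Santiago, Hayes, Hoff and Sinclair \cite{dSHHS}. These are the closest earlier works that we know. Our contribution is to derive the rigidity from cost alone and, in Theorem~\ref{thm:threshold}, to do so with no control on the noise sensitivity of the partitions. The interpolation used for this is in the spirit of the overlap gap argument of Gamarnik and Sudan \cite{GS}. For spectral radii of subrelations in general, see \cite{AFH}.

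Theorem~\ref{thm:main} is proved in Section~\ref{s.exact}, and the remaining results in Section~\ref{s.approx}.

\section{Proof}\label{s.exact}

Fix an enumeration $\gamma_1,\gamma_2,\ldots$ of $\Gamma$ and positive weights $(w_g)_{g\in\Gamma}$ with sum $1$. When a vertex $x$ \emph{picks} an element of a nonempty set, it takes the first one in the list $x\gamma_1,x\gamma_2,\ldots$; this rule is equivariant. We use two consequences of the mass-transport principle \cite[Section 8.1]{LP}. First, applying an FIID map to the endpoints of the edges of a graph does not increase its density. Second, one cannot equivariantly select a nonempty finite subset of an infinite class of an invariant partition.

\subsection{A reduction}

Write $\ex(P)=\cost(P)-1$ for the \textbf{excess} of $P$. A \textbf{spine} of $P$ is an FIID set of edges, loops allowed, such that each edge lies within a class and the edges in each class form a nonempty connected graph. A spine need not cover all vertices. The following is a form of the induction formula \cite[Proposition II.6]{Gab}.

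\begin{lemma}\label{l.spine}
The excess of an FIID partition is the infimal density of its spines.
\end{lemma}

\begin{proof}
Given a spine $K$, let each vertex pick a vertex of $K$ in its class and join itself to it. The resulting graph has density at most $1+\dens(K)$ and its components are the classes.

Conversely, let $L$ have the classes as its components, and let $A$ be an independent Bernoulli-$\varepsilon$ set of vertices. It meets every class in an infinite set. Each $x\notin A$ chooses an edge of $L$ that begins a shortest path from $x$ to $A$. Different vertices choose different edges, so the chosen edges have density $1-\varepsilon$. Following them defines a map $\Gamma\to A$. The image of the other edges of $L$ under this map is a spine of density at most $\dens(L)-1+\varepsilon$.
\end{proof}

Let $P^0,\ldots,P^m$ be jointly FIID partitions, and place $P^i$ on the \textbf{sheet} $\Gamma\times\{i\}$. Given FIID sets of \textbf{links} $L_{ij}\subseteq\Gamma\times\Gamma$, the \textbf{glued partition} $J$ of $\Gamma\times\{0,\ldots,m\}$ is obtained by merging the classes of $(x,i)$ and $(y,j)$ whenever $(x,y)\in L_{ij}$. We allow $i=j$.

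\begin{lemma}[Gluing]\label{l.glue}
For every FIID map $f:\Gamma\to\Gamma\times\{0,\ldots,m\}$, the pulled-back partition $f^{-1}J$ has infinite classes and
\[
\ex(f^{-1}J)\leq\sum_i\ex(P^i)+3\sum_{i,j}\dens(L_{ij}).
\]
In particular, this bound holds for the trace of $J$ on each sheet.
\end{lemma}

\begin{proof}
If $f^{-1}(C)$ were finite and nonempty for a class $C$ of $J$, its image would be an equivariantly selected finite subset of $C$. This proves the first claim.

Take a spine on each sheet, all the links, and an edge from each end of each link to the spine of the class containing that end. These edges form a nonempty connected graph in every class of $J$. Discard the classes with empty preimage, and let every vertex of a remaining class $C$ pick a point of $f^{-1}(C)$. The image of the graph under this map is a spine of $f^{-1}J$. Now apply Lemma~\ref{l.spine}.
\end{proof}

\subsection{A construction}

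Call a partition of cost $1$ \textbf{maximal} if it has no strictly coarser FIID partition of cost $1$. In accordance with our convention, the coarser partition may use fresh labels.

\begin{lemma}\label{l.maximal}
Every FIID partition of cost $1$ has a maximal coarsening.
\end{lemma}

\begin{proof}
Put $\Phi(P)=\sum_gw_g\P(o\sim_Pg)$. Starting from the given partition $P_1$, let $P_{n+1}$ be a cost $1$ coarsening of $P_n$ for which $\Phi$ is within $1/n$ of its supremum over all such coarsenings. Let $Q$ be the increasing limit.

Choose spines $K_n$ of $P_n$ and independent Bernoulli vertex sets $A_n$, all of positive density at most $\varepsilon2^{-n}$. Join each $x\in A_n$ to $K_n$ within its $P_n$-class and to $K_{n+1}$ within its $P_{n+1}$-class. Together with the $K_n$, these edges form a spine of $Q$ of density at most $3\varepsilon$. Hence $Q$ has cost $1$. Any cost $1$ coarsening $Q'$ of $Q$ was a candidate at every step, so $\Phi(Q')\leq\Phi(Q)$ and $Q'=Q$.
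\end{proof}

The \textbf{$\delta$-resampling} of $\omega$ replaces each label by an independent one with probability $\delta$, independently over the vertices. A label field and its $\delta$-resampling form an exchangeable pair. Approximating by functions of finitely many labels shows that any FIID partition and its resampled version agree on a given finite set with probability tending to $1$ as $\delta\to0$.

\begin{prop}\label{p.rigid}
Let $Q=Q(\omega)$ be maximal.
\begin{enumerate}
\item Every FIID partial map from the set of classes of $Q$ to itself is the identity on its domain, even if it uses fresh labels.
\item If $\omega'$ is a $\delta$-resampling of $\omega$, then the relation $|C\cap C'|=\infty$ is a partial bijection between the classes $C$ of $Q(\omega)$ and the classes $C'$ of $Q(\omega')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta$ be a partial map as in the first claim. With probability $\varepsilon$, let each vertex of each class $C$ in its domain link itself to a point that it picks in $\theta(C)$. Since classes are infinite, this merges $C$ with $\theta(C)$ for every $\varepsilon>0$, and the resulting coarsening does not depend on $\varepsilon$. It has cost $1$ by Lemma~\ref{l.glue}, so it equals $Q$.

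For the second claim, put $Q(\omega)$ and $Q(\omega')$ on sheets $0$ and $1$. Whenever the two classes containing $x$ have infinite intersection, link $(x,0)$ to $(x,1)$ with probability $\varepsilon$. Again the glued partition does not depend on $\varepsilon$, so its trace on sheet $0$ has cost $1$ and equals $Q(\omega)$. Thus each $C'$ is related to at most one $C$. The reverse statement follows by exchangeability.
\end{proof}

\subsection{Ergodicity and subgroups}

The first lemma expresses the standard fact that Bernoulli extensions are relatively ergodic.

\begin{lemma}\label{l.ergodic}
Let $P=P(\omega)$ be an FIID partition. Every FIID family of classes of $P$, defined using $\omega$ and fresh labels, is almost surely a function of $\omega$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.25]{JKL} there is an FIID permutation $T=T(\omega)$ of $\Gamma$ that preserves every class and has only infinite cycles. Moving the root from $o$ to $T^ko$ preserves the law of all the labels. Let $a_x$ indicate that the class of $x$ is in the family. Approximate $a_o$ within $\varepsilon$ in $L^1$ by an indicator $a'_o$ that depends on $\omega$ and on finitely many fresh labels, and let $a'_x$ be its translates. Given $\omega$, the variables $a'_o$ and $a'_{T^ko}$ are independent for all large $k$, whereas $a_o=a_{T^ko}$. Hence $q=\E[a_o\mid\omega]$ satisfies $\E[q-q^2]\leq4\varepsilon$, and so $q\in\{0,1\}$.
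\end{proof}

The second lemma is where subgroups appear.

\begin{lemma}[Naming the classes]\label{l.names}
Let $X$ be a $\Gamma$-invariant random element of a standard Borel $\Gamma$-space, and let $\cC(X)$ be an equivariant measurable family of disjoint nonempty subsets of $\Gamma$. Suppose that for independent copies of $X$ there are equivariant measurable bijections $\Theta_{X,X'}:\cC(X)\to\cC(X')$ with
\begin{equation}\label{e.cocycle}
\Theta_{X',X''}\circ\Theta_{X,X'}=\Theta_{X,X''}\qquad\text{almost surely.}
\end{equation}
Then there are a countable $\Gamma$-set $I$ and a measurable bijection $i\mapsto C_i(X)$ from $I$ to $\cC(X)$ such that $C_{gi}(gX)=gC_i(X)$ almost surely.
\end{lemma}

\begin{proof}
Let $I$ be the set of measurable selections $s(X)\in\cC(X)$ with $\Theta_{X,X'}s(X)=s(X')$ almost surely, taken up to null sets. The group acts on $I$ by $(gs)(X)=gs(g^{-1}X)$. Almost surely, two such selections agree at $X$ if and only if they agree at $X'$. They therefore agree with probability $0$ or $1$.

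By Fubini's theorem we can fix a value $x_0$ of $X$ for which \eqref{e.cocycle} holds, and $\Theta_{x_0,X'}$ is bijective, almost surely. Each $C\in\cC(x_0)$ then gives an element $X\mapsto\Theta_{x_0,X}C$ of $I$, and these countably many selections enumerate $\cC(X)$ without repetition. Any element of $I$ agrees with one of them with positive probability, and hence is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be a maximal coarsening of $P$, and let $\omega$ now denote all the labels that $Q$ uses. Let $\cC_N$ be the domain of the partial bijection of Proposition~\ref{p.rigid}(2) for $\delta=1/N$. By Lemma~\ref{l.ergodic} it is a function $\cC_N(\omega)$ of $\omega$ alone. By exchangeability, the range of the partial bijection is $\cC_N(\omega')$. Put $\cC(\omega)=\bigcup_N\cC_N(\omega)$.

\emph{The classes outside $\cC$ form an amenable family.} Intersecting these classes with those of the $1/N$-resampled partition cuts them into finite pieces. Any given pair of points in such a class is separated with probability tending to $0$. Along a sparse enough sequence of $N$, the Borel--Cantelli lemma shows that each such pair is separated only finitely often. The common refinements of the tails of this sequence are finite partitions increasing to $Q$ on these classes.

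\emph{The classes in $\cC$ can be named.} Let $\omega'$ be an independent copy of $\omega$ and let $(U_x)$ be further independent uniform variables. For $0\leq j\leq N$, let $\omega^j$ agree with $\omega'$ where $U_x\leq j/N$ and with $\omega$ elsewhere. Each pair $(\omega^j,\omega^{j+1})$ is distributed as a label field and its $1/N$-resampling. Composing the $N$ resulting bijections gives a bijection
\[
\Theta^{N,U}:\cC_N(\omega)\longrightarrow\cC_N(\omega').
\]
Let $U'$ be an independent copy of $U$. Proposition~\ref{p.rigid}(1), applied to $Q(\omega)$ and to $Q(\omega')$, shows that $(\Theta^{N',U'})^{-1}\circ\Theta^{N,U}$ and $\Theta^{N',U'}\circ(\Theta^{N,U})^{-1}$ are the identity on their domains. It follows that these maps do not depend on $U$, and that they fit together into one bijection $\Theta_{\omega,\omega'}:\cC(\omega)\to\cC(\omega')$. A further application of Proposition~\ref{p.rigid}(1) gives \eqref{e.cocycle}. Lemma~\ref{l.names} now provides a $\Gamma$-set $I$ and names $(C_i)_{i\in I}$ for the classes in $\cC$.

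\emph{The stabilizers have fixed price $1$.} Let $H$ be the stabilizer of $i$, and write $\Gamma=\bigsqcup_{t\in T}Ht$. The points $t^{-1}i$ are distinct, so
\[
\infty=\E|C_i|=|H|\sum_{t\in T}\P(o\in C_{t^{-1}i})\leq|H|,
\]
and $H$ is infinite. Let $K$ be a spine of $Q$, and write $d_K(x)$ for the number of its edges that start at $x$. Push the edges of $K$ in $C_i$ forward under $ht\mapsto h$. Regarding $(\omega_{ht})_{t\in T}$ as the label of $h$, we obtain a nonempty connected FIID graph on the group $H$, of density at most
\[
\sum_{t\in T}\E\bigl[d_K(t)\one(t\in C_i)\bigr]
=\sum_{t\in T}\E\bigl[d_K(o)\one(o\in C_{t^{-1}i})\bigr]\leq\dens(K).
\]
Since $\dens(K)$ can be arbitrarily small, $H$ has fixed price $1$ by Lemma~\ref{l.spine}.

Give $C_i$ the colour $i$ and all other classes the colour $*$. If $x\sim_Qy$ and $x^{-1}\chi(x)=y^{-1}\chi(y)=i\in I$, then $x^{-1}y$ stabilizes $i$. Thus, on the event $\{\chi(o)=i\}$, the relation $Q$ is contained in the orbit relation of the stabilizer of $i$. If this stabilizer is amenable, the relation is hyperfinite on that event \cite{OW}, and hence on its saturation. We may therefore recolour with $*$ all classes whose name has amenable stabilizer. Since amenability passes to refinements, the colouring has the three required properties.

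Finally, if $P$ is nonamenable then $I$ is nonempty. Conversely, the left cosets of a nonamenable subgroup of fixed price $1$ form a nonamenable partition of cost $1$.
\end{proof}

\section{Cost close to $1$}\label{s.approx}

If $P_n$ has small positive excess, the number of resampling steps needed above may be far larger than $1/\ex(P_n)$, so we cannot let errors add up along the way. We will instead double the amount of noise repeatedly, and show that one fixed local inequality survives each doubling.

Throughout this section we assume that $r:=\sigma(\mu)>\rho:=\rho(\mu)$.

\subsection{Limits and tempered vectors}

Partitions and subsets of a countable set form compact spaces, and we pass freely to subsequences along which our FIID objects converge jointly in law. A limiting partition is invariant, but may have finite classes. A function is \textbf{local} if it depends on finitely many coordinates. Any measurable function of the limit with countable range can be approximated in probability by local functions. By a diagonal argument, \emph{every subset of $\Gamma$ or map $\Gamma\to\Gamma$ that is an equivariant function of the limit is itself a limit of FIID objects, jointly with the given ones.}

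Two sets $C,C'\subseteq\Gamma$ \textbf{touch} if for some $g$ there are infinitely many $x\in C$ with $xg\in C'$. Given partitions on several sheets, the \textbf{$\varepsilon$-sprinkling} puts each pair $(x,xg)$ in each $L_{ij}$, $i\neq j$, independently with probability $\varepsilon w_g$.

\begin{lemma}\label{l.sprinkle}
Let $X_n$ be FIID objects, including partitions on sheets $0,\ldots,m$, that converge in law to $X$. After passing to a subsequence there are $\varepsilon_n\to0$ such that the partitions $J_n$ glued by $\varepsilon_n$-sprinkling converge, jointly with $X_n$, to a partition $J$ in which every two touching classes of $X$ on different sheets are merged.
\end{lemma}

\begin{proof}
First keep $\varepsilon$ fixed. Two classes joined by $k$ pairs $(x,xg)$ remain unmerged with conditional probability at most $(1-\varepsilon w_g)^k$. Thus every subsequential limit $(X,J^\varepsilon)$ has the stated property. The property passes to limits as $\varepsilon\to0$: the law of $X$ does not change, so the event that two given classes touch is approximated by local events uniformly in $\varepsilon$. A diagonal argument completes the proof.
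\end{proof}

Let $Z$ be a countable set attached equivariantly to an invariant process. For us $Z$ will be a set of classes or of pairs of classes. Let $\cH_Z$ be the real Hilbert space of random vectors $v\in\ell^2(Z)$ that are functions of the process and satisfy $\|v\|^2=\E\|v\|_{\ell^2(Z)}^2<\infty$. Translation is an orthogonal representation of $\Gamma$ on this space. We write $v_g$ for the translate of $v$ by $g$, and put
\[
Mv=\sum_g\mu(g)v_g .
\]
This is a self-adjoint contraction. Call $v$ \textbf{tempered} if its spectral measure for $M$ is supported in $[-\rho,\rho]$. That measure is determined by the correlations $\langle v,v_g\rangle$, and temperedness is preserved when these converge.

By Fell's absorption principle \cite[Appendix E]{BHV}, the tensor product of any representation with the regular representation is a multiple of the regular representation. Its vectors are therefore tempered. We need two instances of this.
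\begin{enumerate}
\item[(T1)] Suppose that $Z$ is a function of labels $\omega$, that $v$ is a function of $\omega$ and fresh labels, and that $\E[v\mid\omega]=0$. Then $v$ is tempered, because the mean-zero functions of the fresh labels embed in a multiple of the regular representation \cite{KT}.
\item[(T2)] Suppose that a nonempty finite set $F(z)\subseteq\Gamma$ is attached equivariantly to each $z\in Z$. Then every vector is tempered, because $\delta_z\mapsto\delta_z\otimes|F(z)|^{-1/2}\one_{F(z)}$ embeds $\cH_Z$ in $\cH_Z\otimes\ell^2(\Gamma)$.
\end{enumerate}

\subsection{An extremal limit}

Let $\cT\subseteq[0,1]^\Gamma$ be the set of pointwise limits of the functions $g\mapsto\P(o\sim_{P_n}g)$, over all sequences of FIID partitions with $\ex(P_n)\to0$. It is compact. Among the $\tau\in\cT$ with $\sum_g\mu(g)\tau(g)\geq r$, fix one that maximizes $\sum_gw_g\tau(g)$. Call a sequence of FIID partitions \textbf{extremal} if its excess tends to $0$ and its connection probabilities tend to this $\tau$.

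\begin{lemma}\label{l.trace}
Suppose that a fixed finite number of jointly FIID extremal sequences are glued along links whose densities tend to $0$. In the limit, each class of the glued partition contains at most one of the limiting classes from each sheet.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.glue}, the connection probabilities of the limiting trace on a sheet belong to $\cT$. They are at least $\tau$, and so equal $\tau$ by maximality. A coarsening with the same connection probabilities is the same partition.
\end{proof}

Next consider all limits $(Q,D)$ of FIID pairs $(Q_n,D_n)$ such that $(Q_n)$ is extremal, $D_n\subseteq\Gamma$, the set $D$ is a union of classes of $Q$, and
\begin{equation}\label{e.ratio}
d:=\P(o\in D)>0,\qquad \sum_g\mu(g)\,\P(o\in D,\ o\sim_Qg)\geq rd .
\end{equation}
One may take $D=\Gamma$, for example. Applying (T1) to the centred indicator of $\{o\in D_n\}$, with $Z$ a single point and all labels regarded as fresh, gives in the limit
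\[
rd\leq\sum_g\mu(g)\,\P(o,g\in D)\leq d^2+\rho d .
\]
Hence $d\geq r-\rho$. The laws of these pairs therefore form a compact set. \emph{From now on we fix a sequence $(Q_n,D_n)$ whose limit $(Q,D)$ minimizes $d$.}

\begin{lemma}\label{l.atom}
Let $A\subseteq D$ be a union of classes of $Q$ that is a limit of FIID sets, jointly with $(Q_n,D_n)$ along a subsequence. Then $A=\varnothing$ almost surely or $A=D$ almost surely.
\end{lemma}

\begin{proof}
Both sides of the second inequality in \eqref{e.ratio} are additive in $D$. If $A$ and $D\setminus A$ both had positive density, one of them would satisfy \eqref{e.ratio} with a smaller value of $d$.
\end{proof}

Write $[x]$ for the class of $x$, and let $\xi=\one(o\in D)\delta_{[o]}\in\cH_Q$. Then $\|\xi\|\leq1$, and \eqref{e.ratio} says that $\langle M\xi,\xi\rangle\geq r\|\xi\|^2$. Thus the spectral measure of $\xi$ charges $(\rho,1]$. With $\psi(t)=\max(t-\rho,0)$ and $u=\psi(M)\xi$, it follows that
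\[
3c:=\langle(M-\rho)u,u\rangle>0 .
\]
Choose $\eta>0$ with $6\eta(2+3\eta)\leq c$. Since $\|u\|\leq1$ and $\|M-\rho\|\leq2$, in any representation containing a copy of $\xi$ we have
\begin{equation}\label{e.stable}
\|v-u\|\leq3\eta\quad\Longrightarrow\quad\langle(M-\rho)v,v\rangle\geq2c .
\end{equation}
Fix a real polynomial $p$ with $|p-\psi|\leq\eta$ on $[-1,1]$. There are a finite set $B\subseteq\Gamma$ and real numbers $(p_b)_{b\in B}$ such that $p(M)v=\sum_{b\in B}p_bv_b$ in every representation. None of $c$, $B$ and $(p_b)$ depends on $n$.

\subsection{Doubling the noise}

Let $t>0$ and let $\omega'$ be a $(1-e^{-t})$-resampling of the labels $\omega$ used by $(Q_n,D_n)$. Primes denote objects computed from $\omega'$. A random partial map $\beta$ from $B\cap D_n$ to $B\cap D_n'$ defines a vector on pairs of classes,
\begin{equation}\label{e.zeta}
\zeta=\sum_{b\in\operatorname{dom}\beta}p_b\,\delta_{([b],[\beta(b)]')}\in\cH_{Q_n\times Q_n'} .
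\end{equation}
We say that $t$ is \textbf{good for $n$} if there is such a $\beta$, a function of $\omega$, $\omega'$ and fresh labels, with
\[
\langle(M-\rho)\zeta,\zeta\rangle\geq c .
\]
It makes no difference to allow $\beta$ to depend on any larger i.i.d.\ field of which $(\omega,\omega')$ is a sitewise function, since such a field can be sampled from $(\omega,\omega')$ using fresh labels. The correlations of $\zeta$ are expectations of bounded local functions of the partitions and of the translates of $\beta$. They therefore pass to limits in law.

\begin{lemma}\label{l.start}
For every large $n$, all sufficiently small $t$ are good for $n$.
\end{lemma}

\begin{proof}
Let $\beta$ be the identity on $B\cap D_n\cap D_n'$. As $t\to0$ and then $n\to\infty$, the correlations of $\zeta$ converge to those of $p(M)\xi$. This vector is within $\eta$ of $u$, so \eqref{e.stable} applies.
\end{proof}

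Now suppose that $t_n$ is good for $n$ along some subsequence. Start with labels $\omega^0$, and take two conditionally independent copies of the resampling and of the map that witnesses goodness. Call the resampled fields $\omega^1$ and $\omega^2$. Put $(Q_n,D_n)(\omega^i)$ on sheet $i$, for $i=0,1,2$, and glue the sheets as in Lemma~\ref{l.sprinkle}. Along a further subsequence all these objects converge jointly. We denote the limits by $(Q^i,D^i)$ and $J$.

By Lemma~\ref{l.trace}, each $\cH_{Q^i}$ sits isometrically in $\cH_J$. Let $\xi^i\in\cH_J$ be the copy of $\xi$ on sheet $i$.

\begin{prop}[Doubling]\label{p.double}
In this situation the following hold.
\begin{enumerate}
\item For $i=1,2$, every class in $D^i$ touches a class in $D^0$, and every class in $D^0$ touches a class in $D^i$.
\item $\psi(M)\xi^1=\psi(M)\xi^2$.
\item $2t_n$ is good for all large $n$ in the subsequence.
\end{enumerate}
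\end{prop}

\begin{proof}
(1) The limit of the vectors \eqref{e.zeta} for sheets $0$ and $i$ satisfies $\langle(M-\rho)\zeta,\zeta\rangle\geq c$, so it is not tempered. This vector and its translates are supported on the pairs of classes $C\subseteq D^0$, $C'\subseteq D^i$ for which the set
\[
F(C,C')=\{x\in\Gamma: xB\text{ meets both }C\text{ and }C'\}
\]
is nonempty. This set is finite unless $C$ and $C'$ touch. By (T2), touching pairs exist with positive probability. The union of the classes in $D^i$ that touch a class in $D^0$ is an equivariant function of the limit, and is thus a limit of FIID sets. By Lemma~\ref{l.atom} it is all of $D^i$. The same argument applies to $D^0$.

(2) Fix a finite set $F\subseteq\Gamma$. At level $n$, and for $i=1,2$, define a vector $v_n^i$ on the classes of $Q_n(\omega^0)$ as follows. If $o\in D_n(\omega^i)$ and some $y\in F$ has $(y,0)\sim_{J_n}(o,i)$, let $v_n^i=\delta_{[y]}$ for the first such $y$. Otherwise let $v_n^i=0$. Given $\omega^0$, the construction is symmetric in sheets $1$ and $2$. Hence
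\[
\E[v_n^1-v_n^2\mid\omega^0]=0,
\]
and $v_n^1-v_n^2$ is tempered by (T1). Its correlations are expectations of bounded local functions, so the vector $v^1-v^2$ defined by the same rule in the limit is tempered too.

By (1) and Lemma~\ref{l.sprinkle}, every class in $D^i$ is merged in $J$ with a class on sheet $0$. Therefore $v^i\to\xi^i$ in $\cH_J$ as $F\uparrow\Gamma$. It follows that $\xi^1-\xi^2$ is tempered, and $\psi$ vanishes on $[-\rho,\rho]$.

(3) The pair $(\omega^1,\omega^2)$ is distributed as a label field and its $(1-e^{-2t_n})$-resampling. For $b\in B\cap D_n(\omega^1)$, let $\beta(b)$ be the first $b'\in B\cap D_n(\omega^2)$ with $(b,1)\sim_{J_n}(b',2)$, if there is one. Let $\zeta_n$ be the corresponding vector \eqref{e.zeta}, and let $\zeta$ be defined by the same rule in the limit.

By Lemma~\ref{l.trace}, a class of $J$ that meets sheets $1$ and $2$ determines a unique pair in $Q^1\times Q^2$, and is determined by it. So $\zeta$ has the same correlations as the vector $\widetilde\zeta\in\cH_J$ obtained by restricting $p(M)\xi^1$ to the classes that meet $(B\cap D^2)\times\{2\}$. The vector $p(M)\xi^2$ is supported on these classes. Using (2), we get
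\[
\|\widetilde\zeta-p(M)\xi^2\|\leq\|p(M)\xi^1-p(M)\xi^2\|\leq2\eta,
\qquad\text{so that}\qquad
\|\widetilde\zeta-\psi(M)\xi^2\|\leq3\eta .
\]
By \eqref{e.stable}, the numbers $\langle(M-\rho)\zeta_n,\zeta_n\rangle$ converge to a limit that is at least $2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
For every large $n$, the set of $t$ that are good for $n$ is closed under doubling: a sequence of counterexamples would contradict Proposition~\ref{p.double}(3). By Lemma~\ref{l.start}, this set is unbounded. For fixed $n$, the three copies of $(Q_n,D_n)$ converge in law to independent copies as $t\to\infty$. We may therefore choose good values $t_n$ so large that the limits $X^i=(Q^i,D^i)$, $i=0,1,2$, are independent.

By Proposition~\ref{p.double}(1) and Lemmas~\ref{l.sprinkle} and~\ref{l.trace}, touching is a bijection from the classes in $D^0$ to those in $D^1$. This is a statement about two independent copies of $X=(Q,D)$, so it holds for each pair of sheets. The three bijections satisfy \eqref{e.cocycle}, since touching classes are merged in $J$ and a class of $J$ contains at most one class from each sheet. Lemma~\ref{l.names} thus names the classes in $D$ by a $\Gamma$-set. By Lemma~\ref{l.atom}, this set is a single orbit $\Gamma/H$.

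The names identify $\xi$ with a vector in $L^2(X)\otimes\ell^2(\Gamma/H)$. On this space $M$ has norm at most $\rho_H(\mu)$, as one sees by taking the $L^2(X)$ norm of each coordinate and using the triangle inequality. Since $\langle M\xi,\xi\rangle\geq r\|\xi\|^2$, we obtain $\rho_H(\mu)\geq r>\rho$. In particular $H$ is nonamenable, for otherwise $\ell^2(\Gamma/H)$ would be weakly contained in the regular representation.

It remains to show that $H$ is cheap. Let each $x\in\Gamma$ pick a point $f(x)$ in the class named $xH$. The map $f$ is an equivariant function of $X$, and $f(o)\sim_Qf(h)$ for every $h\in H$. Take FIID maps $f_n$ that converge to $f$ jointly with $Q_n$. By Lemma~\ref{l.glue}, the partitions $P_n=f_n^{-1}Q_n$ have excess tending to $0$, and $\P(o\sim_{P_n}h)\to1$ for every $h\in H$.
\end{proof}

For the corollaries, note that if $H$ is cheap and finitely generated, then there are FIID partitions of arbitrarily small excess whose classes are unions of left cosets of $H$. Indeed, it suffices to add to $P_n$ the edges $(x,xh)$, with $h$ in a finite generating set, whose ends lie in different classes. Their density tends to $0$.

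\begin{proof}[Proof of Corollary~\ref{cor:kazhdan}]
If $\sigma(\mu)>\rho^*(\mu)$, Theorem~\ref{thm:threshold} gives a cheap subgroup $H$ of finite index. It is finitely generated. For each generator $s$ of $\Gamma$ the group $H\cap sHs^{-1}$ is infinite, so infinitely many edges $(y,ys)$ join $xH$ to $xsH$. Adding a Bernoulli-$\varepsilon$ set of Cayley edges therefore connects all the cosets, and $\Gamma$ has fixed price $1$.

Conversely, fixed price $1$ gives $\sigma(\mu)=1$. If $\Gamma$ is Kazhdan and the support of $\mu$ generates, then $\rho^*(\mu)<1$. This is because $\ell^2(\Gamma/H)$ has no nonzero invariant vector when $H$ has infinite index, and the norm of a symmetric nonnegative matrix is the top of its spectrum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monsters}]
The partition with one class shows that (1) implies (2) and (3). Each of (2) and (3) gives a nonamenable cheap subgroup, and hence a finitely generated one, $H$. If all proper subgroups are amenable, then $H=\Gamma$ and we are done.

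In the other case we use an argument from \cite[Section 2.3]{DS}. Start with a partition of small excess whose classes are unions of left cosets of $H$, and add a Bernoulli-$\varepsilon$ set of oriented Cayley edges. Let $s\notin H$ be a generator. As centralizers are finite, each nontrivial element lies in only finitely many cyclic subgroups. We can therefore find infinitely many $a\in sH$ whose cyclic groups have pairwise trivial intersections. If, for one such $a$, all the edges $(xa^j,xa^js)$ with $a^j\neq o$ are present, then
\[
xs\sim xa\sim xas\sim xa^2\sim\cdots\sim x .
\]
These events are independent for different $a$, and their probabilities are bounded below because the exponent is bounded. Thus $x\sim xs$ almost surely, and $\Gamma$ has fixed price $1$.
\end{proof}

\section{Closing remarks}

\begin{remark}
The colouring in Theorem~\ref{thm:main} depends only on the labels used by $P$. To see this, take two conditionally independent copies of it. They agree on a given class with positive conditional probability, since there are countably many colours, and so they agree almost surely by Lemma~\ref{l.ergodic}. In the language of orbit equivalence, every nonamenable aperiodic cost $1$ subrelation of a Bernoulli shift is therefore contained, on a set of positive measure, in the orbit relation of a nonamenable subgroup of fixed price $1$.
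\end{remark}

\begin{remark}
Suppose that $\Gamma$ has no nonamenable subgroup of fixed price $1$. If two amenable FIID partitions have a common refinement with infinite classes, then their join has cost $1$ by Lemma~\ref{l.glue}, and is amenable by Theorem~\ref{thm:main}. Consequently, every aperiodic amenable subrelation of the Bernoulli shift of such a group has a unique maximal amenable extension.
\end{remark}

\begin{remark}
The hypotheses and conclusions of our two theorems do not quite match. We do not know whether a nonamenable limit of FIID partitions with cost tending to $1$ forces the existence of a nonamenable cheap subgroup when the limit is tempered. Nor does our argument show that the subgroup in Theorem~\ref{thm:threshold} has fixed price $1$ itself, since the partitions that connect its cosets may also merge distant cosets with each other.
\end{remark}

\begin{thebibliography}{99}
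\small

\bibitem{AFH} M.~Ab\'ert, M.~Fr\k{a}czyk and B.~Hayes. Co-spectral radius for countable equivalence relations. \emph{Ergodic Theory Dynam. Systems} 44, 2024.

\bibitem{AW} M.~Ab\'ert and B.~Weiss. Bernoulli actions are weakly contained in any free action. \emph{Ergodic Theory Dynam. Systems} 33, 2013.

\bibitem{Adian1} S.~I. Adian. \emph{The Burnside Problem and Identities in Groups}. Springer, 1979.

\bibitem{Adian2} S.~I. Adian. Random walks on free periodic groups. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46, 1982.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem{BB} E.~Bevilacqua and L.~Bowen. Metric criteria for fixed price of countable groups. arXiv:2510.05459.

\bibitem{CI} I.~Chifan and A.~Ioana. Ergodic subequivalence relations induced by a Bernoulli action. \emph{Geom. Funct. Anal.} 20, 2010.

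\bibitem{CFW} A.~Connes, J.~Feldman and B.~Weiss. An amenable equivalence relation is generated by a single transformation. \emph{Ergodic Theory Dynam. Systems} 1, 1981.

\bibitem{dSHHS} R.~de Santiago, B.~Hayes, D.~Hoff and T.~Sinclair. Maximal rigid subalgebras of deformations and $L^2$-cohomology. \emph{Anal. PDE} 14, 2021.

\bibitem{DS} M.~Donoso-Echenique and E.~Silva. Free Burnside groups of large odd exponent have cost 1. arXiv:2608.20472.

\bibitem{FMW} M.~Fr\k{a}czyk, S.~Mellick and A.~Wilkens. Poisson--Voronoi tessellations and fixed price in higher rank. arXiv:2307.01194.

\bibitem{Gab} D.~Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. \emph{Invent. Math.} 139, 2000.

\bibitem{GS} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45, 2017.

\bibitem{HP} T.~Hutchcroft and G.~Pete. Kazhdan groups have cost 1. \emph{Invent. Math.} 221, 2020.

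\bibitem{IKT} A.~Ioana, A.~S. Kechris and T.~Tsankov. Subequivalence relations and positive-definite functions. \emph{Groups Geom. Dyn.} 3, 2009.

\bibitem{JKL} S.~Jackson, A.~S. Kechris and A.~Louveau. Countable Borel equivalence relations. \emph{J. Math. Log.} 2, 2002.

\bibitem{KT} A.~S. Kechris and T.~Tsankov. Amenable actions and almost invariant sets. \emph{Proc. Amer. Math. Soc.} 136, 2008.

\bibitem{Kesten} H.~Kesten. Full Banach mean values on countable groups. \emph{Math. Scand.} 7, 1959.

\bibitem{Khezeli} A.~Khezeli. Products of infinite countable groups have fixed price one. Preprint, 2025.

\bibitem{Levitt} G.~Levitt. On the cost of generating an equivalence relation. \emph{Ergodic Theory Dynam. Systems} 15, 1995.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{OpenAI} OpenAI. A group without fixed price. Preprint, \texttt{github.com/openai/math}, 2026.

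\bibitem{OW} D.~S. Ornstein and B.~Weiss. Ergodic theory of amenable group actions. I. The Rohlin lemma. \emph{Bull. Amer. Math. Soc.} 2, 1980.

\bibitem{Popa} S.~Popa. On the superrigidity of malleable actions with spectral gap. \emph{J. Amer. Math. Soc.} 21, 2008.

\bibitem{Slutsky} R.~Slutsky. A product-neighbourhood criterion for fixed price one. arXiv:2607.20273.

\bibitem{TD} R.~D. Tucker-Drob. Shift-minimal groups, fixed price 1, and the unique trace property. arXiv:1211.6395.

\end{thebibliography}
\end{document}
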